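\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Equivariant matrices of constant rank]{A short proof of the Landsberg--Manivel theorem\\ on equivariant matrices of constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}\def\cN{\mathcal{N}}
\def\ot{\otimes}\def\op{\oplus}\def\lra{\longrightarrow}
\def\Sy#1{S_{\langle #1\rangle}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Landsberg and Manivel on equivariant spaces of matrices of constant rank, including the description of the associated homogeneous bundle. For the general linear group it rests on one commutator identity. The symplectic case follows because, at each point, the symplectic morphism is a direct summand of the linear one.
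\end{abstract}

\maketitle

\section{Introduction}

Linear spaces of matrices whose nonzero members all have the same rank are hard to find, and they are usually studied through vector bundles \cite{EH}. A linear map $\phi:V\to\Hom(U,W)$, $v\mapsto\phi_v$, amounts to a morphism of sheaves
$$\psi:U\ot\cO_{\PP V}\lra W\ot\cO_{\PP V}(1).$$
When the rank is constant, the image $\cE$ of $\psi$ is a vector bundle.

\medskip\noindent{\it Example}. For the wedge product $\phi_v:\wedge^pV\to\wedge^{p+1}V$ one finds $\cE=\wedge^p\cQ$, where $\cQ$ is the tautological quotient bundle.

\medskip
Landsberg and Manivel \cite{LM} generalized this example as follows. Let $G$ be $GL(V)$ or $Sp(V)$. Let $U$ and $W$ be irreducible $G$-modules of highest weights $\mu$ and $\nu$, and let $\phi$ be nonzero and equivariant. Their theorem says that the rank is constant, and that $\cE$ is the homogeneous bundle defined by an explicit module over the stabilizer $P$ of a line $\ell=\CC v$.

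To state it precisely we may assume that $\mu$ and $\nu$ are partitions, since twisting $U$ and $W$ by a character does not change $\psi$. Then $\nu$ is $\mu$ with one box added or, for $Sp(V)$ only, one box removed. Write $\alpha\prec\mu$ when the partition $\alpha$ interlaces $\mu$, that is, $\mu_1\ge\alpha_1\ge\mu_2\ge\alpha_2\ge\cdots$. Under a Levi factor of $P$ there are decompositions
$$U=\bigoplus_{\alpha\prec\mu}U_\alpha,\qquad W=\bigoplus_{\alpha\prec\nu}W_\alpha,$$
given explicitly in \eqref{glbranch} and \eqref{sppieces}. In the symplectic case, let $\cN$ be the null-correlation bundle, with fiber $\ell^\perp/\ell$ at $\ell$.

\begin{mainthm}
The morphism $\psi$ has constant rank, and $\cE$ is the homogeneous bundle defined by the $P$-module $U/\Ker\phi_v$.

If $\nu$ is $\mu$ with a box added, then
\begin{equation}\label{main}
\Ker\phi_v=\bigoplus_{\alpha\prec\mu,\ \alpha\not\prec\nu}U_\alpha,
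\qquad
\Ima\phi_v=\bigoplus_{\alpha\prec\mu,\ \alpha\prec\nu}W_\alpha .
\end{equation}
Moreover $\cE$ has a filtration by homogeneous subbundles with
\begin{align*}
\gr\cE&=\bigoplus_{\alpha\prec\mu,\ \alpha\prec\nu}S_\alpha\cQ\,(|\alpha|-|\mu|)
&&\text{for }GL(V),\\
\gr\cE&=\bigoplus_{\alpha\prec\mu,\ \alpha\prec\nu}\ \bigoplus_{\beta\prec\alpha}\Sy\beta\cN\,(2|\alpha|-|\beta|-|\mu|)
&&\text{for }Sp(V).
\end{align*}

If $\nu$ is $\mu$ with a box removed, then $\cE\simeq(\cE')^\vee(1)$, where $\cE'$ is the bundle just described with $\mu$ and $\nu$ exchanged.
\end{mainthm}

The first assertion is immediate, and we keep the argument of \cite[Proposition 1]{LM}.

\begin{prop}\label{constant}
The rank of $\psi$ is constant, and $\cE=G\times^P(U/\Ker\phi_v)$.
\end{prop}

\begin{proof}
We have $\PP V=G/P$ and $\phi_{gv}=g\phi_vg^{-1}$ for $g\in G$.
\end{proof}

The substance of the theorem is thus \eqref{main}. For $GL(V)$ this formula is in \cite[\S4.1]{LM}. Schur's lemma forces $\phi_v$ to kill the components of $U$ that are absent from $W$. One must also know that it kills no other component, and this is taken for granted there. It can be deduced from Olver's nonvanishing lemma, which is proved with an explicit tableau formula for the Pieri maps (\cite{Olver}, \cite[Lemma 1.6 and \S2.1]{SW}). It can also be deduced from the exactness of the pure resolutions of \cite{EFW}, proved with Bott's theorem, or from the closed formulas for Wigner coefficients (\cite{Gould}, see also \cite{Molev}). We replace these inputs by Lemma \ref{key}, which evaluates a single identity on a single vector. The identity is classical in the theory of vector operators \cite{Green}, from which the method of \cite{Gould} also starts, but we do not need to compute any Wigner coefficient.

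For $Sp(V)$, Landsberg and Manivel use King's branching formula and the Littlewood--Richardson rule to discuss injectivity and surjectivity, and they work out $\cE$ in one example \cite[\S6]{LM}. The obstacle to a general formula is that the restriction to the Levi factor has multiplicities. We avoid any separate computation by deducing this case from the linear one. We have not found the symplectic formula \eqref{main} in the literature. The closest earlier work is that of Yacobi \cite{Yacobi}, who identified the symplectic multiplicity spaces with linear ones, compatibly with Cartan products. Lemma \ref{transfer} is an identification of the same kind, made on tensors so that it commutes with $\phi_v$. The intermediate partitions $\alpha$ are familiar from the odd symplectic groups \cite{Proctor}.

\medskip\noindent{\it Overview:} Section 2 lists the textbook facts we use. Formula \eqref{main} is proved for the general linear group in section 3. In section 4 we transfer it to the symplectic group and finish the proof.

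\section{Preliminaries}

\subsection{Notation}
All vector spaces are complex and finite dimensional. Partitions are padded with zeros, and $|\lambda|$ is the sum of the parts of $\lambda$. For $r=|\lambda|$, the Schur module $S_\lambda V\subset V^{\ot r}$ is the image of a Young projector. It is zero when $\lambda$ has more than $\dim V$ parts. We write $\ell^m$ for the $m$-th tensor power of a line $\ell$.

When $V$ is symplectic, $\omega_V\in V\ot V$ denotes the dual form. We let $J(V)\subset V^{\ot r}$ be the span of the tensors obtained from those of the form $\omega_V\ot t$ by permuting the factors, and we put $J_\lambda(V)=S_\lambda V\cap J(V)$. The space of traceless tensors in $S_\lambda V$ is denoted by $\Sy\lambda V$.

\subsection{Classical facts}
The following can be found in \cite[Lecture 6, \S17.3, \S25.3]{FH}. For the branching rules see also \cite[Theorems 8.1.1 and 8.1.5]{GW}.

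\smallskip\noindent{\it Schur--Weyl duality}. Every $GL(V)$-map from a submodule of $V^{\ot r}$ to $V^{\ot r}$ is given by a linear combination of permutations of the factors.

\smallskip\noindent{\it Weyl's construction}. If $V$ is symplectic of dimension $2n$, then $S_\lambda V=\Sy\lambda V\op J_\lambda(V)$. The first summand is the irreducible $Sp(V)$-module of highest weight $\lambda$ if $\lambda$ has at most $n$ parts, and is zero otherwise.

\smallskip\noindent{\it Pieri rules}. The module $S_\mu V\ot V$ is the multiplicity free sum of the $S_\nu V$, where $\nu$ is $\mu$ with a box added. For $\mu$ with at most $n$ parts, $\Sy\mu V\ot V$ is the multiplicity free sum of the $\Sy\nu V$, where $\nu$ is $\mu$ with a box added or removed.

\smallskip\noindent{\it Branching rules}. If $V=\ell\op H$ with $\ell$ a line, then under $GL(\ell)\times GL(H)$,
\begin{equation}\label{glbranch}
S_\lambda V=\bigoplus_{\alpha\prec\lambda}S_\alpha H\ot\ell^{|\lambda|-|\alpha|}.
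\end{equation}
Of the symplectic rule we need only the dimensions. If $V$ and $H$ are symplectic of dimensions $2n$ and $2n-2$, and $\lambda$ has at most $n$ parts, then
\begin{equation}\label{spbranch}
\dim\Sy\lambda V=\sum_{\alpha\prec\lambda}\ \sum_{\beta\prec\alpha}\dim\Sy\beta H .
\end{equation}

\section{General linear group}

\subsection{A commutator identity}
Let $U=S_\mu V$ and $W=S_\nu V$, where $\nu$ is $\mu$ with a box added in row $k$. Choose a basis $e_1=v,e_2,\dots,e_d$ of $V$. Put $\phi_i=\phi_{e_i}$ and $E_{pq}=e_p\ot e_q^*\in\mathfrak{gl}(V)$. The equivariance of $\phi$ reads
\begin{equation}\label{comm}
E_{pq}\phi_i-\phi_iE_{pq}=\delta_{qi}\,\phi_p .
\end{equation}
The map $V\to\Hom(U,W)$ given by $w\mapsto\sum_i\phi_i\circ(w\ot e_i^*)$ does not depend on the basis, so it is equivariant too. By the Pieri rule it equals $c\,\phi$ for some scalar $c$:
\begin{equation}\label{identity}
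\sum_{i=1}^d\phi_iE_{ji}=c\,\phi_j\qquad(1\le j\le d).
\end{equation}
Note also that no nonzero vector is killed by all the $\phi_i$, since their common kernel is a proper submodule of $U$.

\begin{lemma}\label{key}
Let $u\in U$ be a nonzero vector of weight $\gamma$, and let $j$ be the smallest index such that $\phi_ju\ne0$. If $E_{ji}u=0$ for all $i>j$, then
$$\gamma_j-j=\mu_k-k.$$
\end{lemma}

\begin{proof}
Apply \eqref{identity} to $u$. By \eqref{comm}, each term with $i<j$ equals $-\phi_ju$. The term with $i=j$ equals $\gamma_j\phi_ju$, and the others vanish. Hence $\gamma_j-j=c-1$.

To find $c$, take for $u$ a highest weight vector of $U$. For $p<q$ we then have $E_{pq}\phi_ju=\delta_{qj}\phi_pu=0$, by the minimality of $j$. So $\phi_ju$ is a highest weight vector of $W$. This forces $j=k$, and $c-1=\mu_k-k$.
\end{proof}

\subsection{Kernel and image}
Let $H=\langle e_2,\dots,e_d\rangle$, and let $U_\alpha$ and $W_\alpha$ be the summands of \eqref{glbranch} for $\lambda=\mu$ and $\lambda=\nu$. The next statement is \eqref{main} for $GL(V)$.

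\begin{prop}\label{gl}
Let $\alpha\prec\mu$. Then $\phi_v$ maps $U_\alpha$ isomorphically onto $W_\alpha$ if $\alpha\prec\nu$, and to zero otherwise.
\end{prop}

\begin{proof}
The map $\phi_v=\phi_1$ commutes with $GL(H)$. By Schur's lemma, it suffices to show that when $\alpha\prec\nu$, it does not kill a $GL(H)$-highest weight vector $u$ of $U_\alpha$. If it did, Lemma \ref{key} would apply to $u$, with $\gamma=(|\mu|-|\alpha|,\alpha_1,\dots,\alpha_{d-1})$ and some $j\ge2$. This would give
$$\alpha_{j-1}-\mu_k=j-k.$$
But if $j\le k$ then $\alpha_{j-1}\ge\nu_j\ge\nu_k>\mu_k$, and if $j>k$ then $\alpha_{j-1}\le\mu_{j-1}\le\mu_k$. Both cases are contradictory.
\end{proof}

\subsection{Example: $\mu=(2,2)$ and $\nu=(2,2,1)$}
The partitions interlacing both are $(2,2)$ and $(2,1)$. They give the factors $S_{22}\cQ$ and $S_{21}\cQ(-1)$ of the bundle studied in \cite[\S4.3]{LM}.

\section{Symplectic group}

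\subsection{General set-up}
Let $V$ be symplectic of dimension $2n$. Choose a line $\ell'$ not orthogonal to $\ell$, and put $K=\ell\op\ell'$ and $H=K^\perp$, so that
$$\omega_V=\omega_H+\omega_K.$$
The group $L=GL(\ell)\times Sp(H)$ is a Levi factor of $P$, and $\ell'\simeq\ell^{-1}$ as an $L$-module. Applying \eqref{glbranch} twice gives
\begin{equation}\label{twice}
\begin{aligned}
S_\lambda V&=\bigoplus_{\alpha\prec\lambda}S_\alpha(H\op\ell')\ot\ell^{|\lambda|-|\alpha|}\\
&=\bigoplus_{\alpha\prec\lambda}\ \bigoplus_{\beta\prec\alpha}S_\beta H\ot(\ell')^{|\alpha|-|\beta|}\ot\ell^{|\lambda|-|\alpha|}.
\end{aligned}
\end{equation}
Let $M_\lambda\subset S_\lambda V$ be the $L$-submodule obtained by replacing each $S_\beta H$ with its subspace $\Sy\beta H$. In other words, we remove the traces in $H$ only.

\begin{lemma}\label{transfer}
If $\lambda$ has at most $n$ parts, the projection
$$M_\lambda\lra S_\lambda V/J_\lambda(V)\simeq\Sy\lambda V$$
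is an isomorphism of $L$-modules.
\end{lemma}

\begin{proof}
The dimensions agree by \eqref{spbranch}. So it suffices to show that every element $x$ of a summand in the second line of \eqref{twice} lies in $M_\lambda+J_\lambda(V)$. We use induction on its degree $s=|\beta|$ in $H$.

Since $S_\beta H=\Sy\beta H\op J_\beta(H)$, we may assume that $x$ comes from $J_\beta(H)$, which is zero for $s<2$. By Schur--Weyl duality for $H$, the embedding of our copy of $S_\beta H$ in $V^{\ot|\lambda|}$ is a linear combination of maps that tensor with vectors of $K$ and permute the factors. Hence $x$ is a sum of permuted tensors $\omega_H\ot t$, with $t$ of degree $s-2$ in $H$.

Replacing $\omega_H$ by $-\omega_K$ yields a tensor $y$ of degree $s-2$ in $H$ such that $x-y\in J(V)$. The Young projector fixes $x$, and it preserves both $J(V)$ and the degree in $H$. After applying it we may assume that $y\in S_\lambda V$, and we conclude by induction.
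\end{proof}

For $U=\Sy\mu V$, define $U_\alpha$ as the image of the part of $M_\mu$ indexed by $\alpha$. By the lemma,
\begin{equation}\label{sppieces}
U=\bigoplus_{\alpha\prec\mu}U_\alpha,\qquad
U_\alpha\simeq\bigoplus_{\beta\prec\alpha}\Sy\beta H\ot\ell^{|\mu|+|\beta|-2|\alpha|}.
\end{equation}
Define $W_\alpha\subset W=\Sy\nu V$ in the same way.

\begin{prop}\label{sp}
Let $\nu$ be $\mu$ with a box added, and let $\alpha\prec\mu$. Then $\phi_v$ maps $U_\alpha$ isomorphically onto $W_\alpha$ if $\alpha\prec\nu$, and to zero otherwise.
\end{prop}

\begin{proof}
Let $\tilde\phi:S_\mu V\ot V\to S_\nu V$ be a $GL(V)$-equivariant surjection. It is a linear combination of permutations, so it sends $J_\mu(V)\ot V$ into $J_\nu(V)$. It therefore induces a surjection $U\ot V\to W$. By the symplectic Pieri rule we may scale $\tilde\phi$ so that $\tilde\phi_v$ induces $\phi_v$.

Apply Proposition \ref{gl} with the hyperplane $H\op\ell'$. If $\alpha\prec\nu$, then $\tilde\phi_v$ maps the copy of $S_\alpha(H\op\ell')$ in $S_\mu V$ to the copy in $S_\nu V$, by a nonzero scalar. Otherwise it kills that copy. So it maps the part of $M_\mu$ indexed by $\alpha$ isomorphically onto the corresponding part of $M_\nu$ in the first case, and to zero in the second. Lemma \ref{transfer} identifies $\tilde\phi_v:M_\mu\to M_\nu$ with $\phi_v$.
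\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of the Theorem]
Propositions \ref{constant}, \ref{gl} and \ref{sp} give the first assertion and \eqref{main}.

For either group, the Lie algebra of the unipotent radical of $P$ strictly raises the weights of $GL(\ell)$. These weights therefore filter $U/\Ker\phi_v$ by $P$-submodules, and the radical acts trivially on the successive quotients. By \eqref{main}, the sum of these quotients is the sum of the $U_\alpha$ with $\alpha\prec\mu$ and $\alpha\prec\nu$. The module $\ell$ defines the bundle $\cO(-1)$, while $H$ defines $\cQ$ for $GL(V)$ and $\cN$ for $Sp(V)$. So \eqref{glbranch} and \eqref{sppieces} give the formulas for $\gr\cE$.

Finally, suppose that $G=Sp(V)$ and that $\nu$ is $\mu$ with a box removed. Since $U$ and $W$ are self-dual, the transposes $\phi'_v:W\to U$ of the $\phi_v$ form an equivariant family of the type already treated. Then $\Ker\phi_v=(\Ima\phi'_v)^\perp$ and $\Ima\phi_v=(\Ker\phi'_v)^\perp$. Moreover $\psi$ is the dual of $\psi'$ twisted by $\cO(1)$, so its image is $(\cE')^\vee(1)$.
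\end{proof}

The injectivity and surjectivity statements of \cite[\S4.1, \S6.1]{LM} now follow for both groups at once.

\begin{coro}
Let $\nu$ be $\mu$ with a box added in row $k$, and let $d=\dim V$. Then $\phi_v$ is injective if and only if $k=1$. It is surjective if and only if $k=d$, which never happens for $Sp(V)$.
\end{coro}

\begin{proof}
A summand $U_\alpha$ or $W_\alpha$ is nonzero exactly when $\alpha$ has fewer than $d$ parts. For $Sp(V)$ both conditions always hold, as one sees by taking $\beta=(\alpha_2,\alpha_3,\dots)$.

A partition $\alpha\prec\mu$ fails to interlace $\nu$ exactly when $k>1$ and $\alpha_{k-1}=\mu_k$. For $k>1$ an example is $(\mu_2,\mu_3,\dots)$. A partition $\alpha\prec\nu$ fails to interlace $\mu$ exactly when $\alpha_k=\nu_k$. For $k<d$ an example is $(\nu_1,\dots,\nu_{d-1})$, while for $k=d$ every such $\alpha$ has $d$ parts.
\end{proof}

\subsection{Examples}
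Let $n=3$, $\mu=(1,1)$ and $\nu=(1,1,1)$. Only $\alpha=(1,1)$ interlaces both, and $\beta$ is $(1,1)$ or $(1)$. Thus
$$\gr\cE=\Sy{1,1}\cN\op\cN(1),$$
of rank $5+4=9$. This recovers the rank and the factors found in \cite[\S6.2]{LM} for their space of $14\times14$ matrices.

Let $n=2$, $\mu=(2,1)$ and $\nu=(2,2)$. Now $\alpha$ is $(2)$ or $(2,1)$, and
$$\gr\cE=S^2\cN(-1)\op\cN\op\cO(1)\op S^2\cN(1)\op\cN(2).$$
This is a four dimensional space of $14\times16$ matrices of constant rank $11$.

\end{document}
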